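\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Infinitely many sign-changing and semi-nodal normalized solutions for Gross--Pitaevskii systems on bounded domains:\\ beyond small masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
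\maketitle

\begin{abstract}
We study the system
\[
-\Delta u_i+\la_iu_i=\sum_{j=1}^m\beta_{ij}u_j^2u_i,\qquad u_i\in H_0^1(\Omega),\qquad \int_\Omega u_i^2=c_i,\qquad i=1,\dots,m,
\]
on a bounded regular domain $\Omega\subset\R^N$, $N=3,4$, for an arbitrary real symmetric matrix $(\beta_{ij})$. Liu, Song, Wu and Zou found finitely many sign-changing and semi-nodal solutions when $\max c_i^2/\min c_i$ is small. For $N=3$ we prove that, for \emph{all} masses, there are \emph{infinitely many} solutions in which \emph{every} component changes sign. In the Sobolev critical dimension $N=4$ we prove the same for almost every point of each ray of masses. For $N=3$ we also obtain semi-nodal solutions whose sign-changing components have arbitrary masses, and infinitely many of them under sign conditions on the couplings. The main tools are a vector linking cut out by nonlinear constraints and a penalization of the sign cones controlled by the monotonicity trick.

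\medskip
\noindent\textbf{Key Words:} Gross--Pitaevskii systems; normalized solutions; sign-changing and semi-nodal solutions; linking; Morse index

\noindent\textbf{Mathematics Subject Classification:} 35J50, 35J57, 58E05
\end{abstract}

\section{Introduction and main results}

A mixture of $m$ Bose--Einstein condensates confined to a region $\Omega$ is described by the Gross--Pitaevskii system
\[
-\mathrm i\,\partial_t\Psi_i=\Delta\Psi_i+\sum_{j=1}^m\beta_{ij}|\Psi_j|^2\Psi_i\quad\text{in }\Omega,\qquad \Psi_i=0\quad\text{on }\partial\Omega .
\]
The evolution preserves the $L^2$-norm of each component. Looking for standing waves $\Psi_i=e^{\mathrm i\la_it}u_i(x)$ with real profiles and given masses $c=(c_1,\dots,c_m)\in(0,\infty)^m$, one arrives at
\begin{equation}\label{P}
-\Delta u_i+\la_iu_i=\sum_{j=1}^m\beta_{ij}u_j^2u_i,\qquad u_i\in H_0^1(\Omega),\qquad\int_\Omega u_i^2=c_i,\qquad i=1,\dots,m,
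\end{equation}
with unknown $\la_i\in\R$. Throughout, $\Omega\subset\R^N$ is a bounded $C^2$ domain, $N\in\{3,4\}$, and $(\beta_{ij})$ is any real symmetric matrix. Its diagonal entries are the coefficients usually called $\mu_i$. The solutions of \eqref{P} are the critical points of
\[
E(u)=\frac12\int_\Omega|\nabla u|^2-\int_\Omega F(u),\qquad F(u)=\frac14\sum_{i,j}\beta_{ij}u_i^2u_j^2,
\]
on $S_c=\{u\in H_0^1(\Omega,\R^m):\int_\Omega u_i^2=c_i\text{ for all }i\}$. The problem is $L^2$-supercritical, and it is Sobolev critical for $N=4$.

\begin{definition}
Let $1\le d\le m$. A solution has \emph{type $d$} if $u_1,\dots,u_d$ change sign and $u_{d+1},\dots,u_m$ are positive. It is \emph{sign-changing} if $d=m$ and \emph{semi-nodal} if $d<m$.
\end{definition}

Positive solutions of two-component systems were studied in \cite{NTV2,SZ0}. In the defocusing and repulsive regime, where $E$ is coercive, Tavares and Terracini \cite{TT} found infinitely many sign-changing solutions. For coefficients of arbitrary sign, Liu, Song, Wu and Zou \cite[Theorems 1.1 and 1.2]{LSWZ} proved that for every $j$ there are $j$ solutions of type $d$, provided
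\begin{equation}\label{old}
\big(\max_ic_i^2\big)\big(\min_ic_i\big)^{-1}\ \text{ is smaller than a constant depending on }j.
\end{equation}
This requires all masses to be small, and it restricts their ratios.

More is known for a single equation. Pierotti and Verzini \cite{PV} showed that, in the focusing Sobolev subcritical case, a large mass forces a large Morse index. Finitely many sign-changing solutions of small mass were obtained in \cite{SZ,GW}, and Soave \cite{So} treated every mass in a ball. Very recently Wang and Chang \cite{WC} obtained infinitely many sign-changing solutions of every mass on bounded Lipschitz domains, up to and including the Sobolev exponent. In their proof the Morse index locates the Lagrange multiplier, and a very negative multiplier forces a change of sign. A system has $m$ multipliers and only one Morse index, which a single component might carry alone. Moreover $F$ need not have a sign. So a different argument is needed.

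Our main result removes \eqref{old} entirely in dimension three and gives infinite multiplicity. We write $\La_k$ for the $k$-th Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

\begin{theorem}\label{T1}
Let $N=3$ and $c\in(0,\infty)^m$. Then \eqref{P} has infinitely many sign-changing solutions. More precisely, for every large $k$ there is a sign-changing solution $u^k$, and
\[
E(u^k)=\Big(\frac12+o(1)\Big)\La_k\sum_{i=1}^mc_i\qquad\text{as }k\to\infty .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $N=3$ and $1\le d<m$, and let $c_1,\dots,c_d>0$ be arbitrary.
\begin{itemize}
\item[(i)] If $\sum_{i,j>d}\beta_{ij}t_it_j\le0$ for all $t_{d+1},\dots,t_m\ge0$, then \eqref{P} has infinitely many solutions of type $d$ for all $c_{d+1},\dots,c_m>0$.
\item[(ii)] If $\beta_{ij}\le0$ for $i\le d<j$, there is $c_*>0$ such that \eqref{P} has infinitely many solutions of type $d$ whenever $\max_{i>d}c_i<c_*$.
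\item[(iii)] For any matrix $(\beta_{ij})$ and any $j\ge1$, there is $c_*(j)>0$ such that \eqref{P} has $j$ solutions of type $d$ with distinct energies whenever $\max_{i>d}c_i<c_*(j)$.
\end{itemize}
In (i) and (ii) the energies of the solutions tend to $+\infty$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N=4$ and $c\in(0,\infty)^m$. For almost every $t>0$, problem \eqref{P} with masses $tc$ has a sequence of sign-changing solutions along which $\la_i\to-\infty$ and $\la_i/\la_j\to c_i/c_j$ for all $i,j$. If $F\le0$, this holds for every $t>0$.
\end{theorem}

For small masses no exceptional set and no condition on the ratios is needed. Since $\max c_i\le\max c_i^2/\min c_i$, the next statement contains both existence theorems of \cite{LSWZ}.

\begin{theorem}\label{T4}
Let $N\in\{3,4\}$, $1\le d\le m$ and $j\ge1$. There is $\tilde c_j>0$ such that \eqref{P} has $j$ solutions of type $d$ with distinct energies whenever $\max_ic_i<\tilde c_j$.
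\end{theorem}

\begin{remark}
Two questions remain open. First, we do not know whether the null set in Theorem \ref{T3} is always empty. The obstacle is that for $N=4$ the negative part of a component might disappear by concentration. Second, some restriction on the positive components in Theorem \ref{T2} is unavoidable: if $\Omega$ is a ball, $\beta_{mm}>0$ and $\beta_{im}=0$ for $i<m$, there is no positive $u_m$ of large mass \cite{NTV1}. We do not know whether a restriction is needed when all couplings are nonzero.
\end{remark}

The proofs have four ingredients.

\emph{A nonlinear vector linking.} The linking sets in \cite{LSWZ} are built from eigenspaces. We cut such sets by $o(k)$ odd nonlinear constraints, on whose zero set the quartic terms are $o(\La_k)$ whatever the masses are. The constraints are a version of the thresholding used for nonlinear widths \cite{DHM,DKLT}. The topology is measured by cup products, as in \cite{FH}; compare the vector genus of \cite{TT}.

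\emph{A penalization of the sign cones.} We use Struwe's monotonicity trick \cite{St} with Morse index information, in the spirit of \cite{LS,BCJS}. For one equation this was combined with invariant cones in \cite{SZ}. Here the cones are penalized instead, and one parameter controls both the $H^1$-norm and the penalty.

\emph{An a priori bound.} For $N=3$ the parameter is removed by combining the Morse index with a local Pohozaev identity. This combination goes back to \cite{BL}; see \cite{NR} for systems. Our version needs no Liouville theorem, so it applies to all couplings.

\emph{Strict convexity in Weyl's law.} For $N=4$ we take weak limits of Galerkin solutions and read the signs from the multipliers, as in \cite{WC}. We choose the linking so that the energy and the Morse index together determine all $m$ multipliers.

Section \ref{S2} constructs the linking and Section \ref{S3} proves the abstract minimax principle. Section \ref{S4} contains the compactness results. Theorem \ref{T1} is proved in Section \ref{S5}, Theorems \ref{T2} and \ref{T4} in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}. We use the following notation.

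\begin{itemize}
\item $\HH=H_0^1(\Omega,\R^m)$, $\|u\|^2=\int|\nabla u|^2$, $|u|_p$ is the $L^p$-norm, and $t^\pm=\max\{\pm t,0\}$. Integrals are over $\Omega$ unless indicated.
\item Given $d$, we write $u=(u',u'')$ with $u'=(u_1,\dots,u_d)$, and $S_c=S'\times S''$. The second factor is absent if $d=m$.
\item $\phi_l$ are the $L^2$-orthonormal Dirichlet eigenfunctions, with $\phi_1>0$. They are bounded. We set $H_n=\operatorname{span}\{\phi_1,\dots,\phi_n\}$ and $S^n=S_c\cap(H_n)^m$. Weyl's law states that $\#\{l:\La_l\le t\}\sim\alpha t^{N/2}$ as $t\to\infty$, with $\alpha=\alpha(\Omega)>0$.
\item $V_i(u)=\sum_j\beta_{ij}u_j^2$. For $\theta>0$, the critical points of $E_\theta(u)=\frac\theta2\|u\|^2-\int F(u)$ on $S_c$ solve
\begin{equation}\label{Pt}
-\Delta u_i+\la_iu_i=\theta^{-1}V_i(u)u_i,\qquad u\in S_c .
\end{equation}
For such a solution, $\ind(u)$ is the index on $\HH$ (the maximal dimension of a negative definite subspace) of the form
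\[
\Q_u(\varphi)=\|\varphi\|^2+\sum_i\la_i|\varphi_i|_2^2-\theta^{-1}\int D^2F(u)[\varphi,\varphi].
\]
\item By the Sobolev inequality we can fix $\rho>0$, independent of $c$, such that for $\|u\|^2,\|v\|^2\le\rho$ and $\varphi\in H_0^1(\Omega)$,
\begin{gather}
\int|\nabla F(u)-\nabla F(v)||u-v|\le\tfrac12\|u-v\|^2,\qquad\int|V_i(u)|\varphi^2\le\tfrac12\|\varphi\|^2,\label{rho1}\\
\int|F(u)|\le\tfrac14\|u\|^2,\qquad\int|F(u)-F(0,u'')|\le\tfrac14\|u'\|^2.\label{rho2}
\end{gather}
\item $\mathrm H^*$ is singular cohomology with coefficients in $\mathbb Z_2$.
\end{itemize}

\section{Nonlinear vector linking and the energy levels}\label{S2}

\subsection{The nonlinear constraints}

\begin{lemma}\label{width}
There is $C=C(N)$ such that for every integer $s\ge1$ there is an odd continuous map $\sigma_s:H_0^1(\Omega)\to\R^s$ with
\[
\sigma_s(v)=0\quad\Longrightarrow\quad|v|_4^4\le Cs^{-1}|v|_2^{4-N}\|v\|^N .
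\]
\end{lemma}

\begin{proof}
Extend $v$ by zero and let $p=2N/(N-2)$. For a dyadic cube $K\subset\R^N$ of side $r_K$ put $a_K(v)=r_K^{N/p-N}\int_Kv$. By H\"older's inequality, $|a_K(v)|\le|v|_p$. Let $\M$ be the uncentred maximal operator over cubes. If $x\in K$ and $|a_K(v)|>t>0$, then $r_K^{-N}<(\M v(x)/t)^p$. Summing a geometric series and using the maximal theorem, we get
\[
\#\{K:|a_K(v)|>t\}=\int_{\R^N}\sum_{K\ni x,\ |a_K(v)|>t}r_K^{-N}\,dx\le2t^{-p}\int_{\R^N}(\M v)^p\le(C_0|v|_p/t)^p .
\]
Take $t=t(v)=C_0s^{-1/p}|v|_p$ and set $y_K(v)=\operatorname{sgn}(a_K(v))\,(|a_K(v)|-t(v))^+$. The functions $y_K$ are odd and uniformly Lipschitz on $L^p$, and at most $s$ of them are nonzero at any $v$. Enumerate the cubes as $K_1,K_2,\dots$ and define
\[
\sigma_s(v)=\sum_{l\ge1}y_{K_l}(v)\,\big(2^{-l},2^{-2l},\dots,2^{-sl}\big).
\]
This map is odd and continuous.

Any $s$ of the vectors in this sum are linearly independent (Vandermonde). So $\sigma_s(v)=0$ implies $|a_K(v)|\le t$ for all $K$. Summing the Poincar\'e inequality along the dyadic cubes containing $x$ then gives, for a.e.\ $x$ and all $r\in2^{\mathbb Z}$,
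\[
|v(x)|\le Cr\,\M|\nabla v|(x)+t\,r^{-N/p}.
\]
Optimizing in $r$ as in \cite{He}, we obtain $|v|^p\le Ct^{p-2}(\M|\nabla v|)^2$. Hence $|v|_p^p\le Ct^{p-2}\|v\|^2$, which means $|v|_p^2\le Cs^{-2/N}\|v\|^2$. Finally $|v|_4^4\le|v|_2^{4-N}|v|_p^N$.
\end{proof}

\subsection{The linking sets}

Fix $1\le d\le m$, integers $k_1,\dots,k_d,s\ge1$, a number $R>0$, and $z\in S''$. Define
\begin{gather*}
Z=\{u\in S_c:\ u_i\perp H_{k_i}\text{ and }\sigma_s(u_i)=0\text{ for }i\le d\},\\
Z_R=Z\cap\{\|u\|^2\le R\},\qquad\Gamma_R=Z\cap\{\|u\|^2=R\},\\
A(z)=\{(u',z)\in S_c:\ u_i\in H_{k_i+2s+1}\text{ and }\sigma_s(u_i)=0\text{ for }i\le d\},\qquad q=\sum_{i\le d}(k_i+s).
\end{gather*}
The set $Z$ is closed and $A(z)$ is compact. The group $G=\{\pm1\}^d$ acts freely on $S_c$ by changing the signs of $u_1,\dots,u_d$. For $n>\max k_i+2s$ let
\[
X_n=S^n/G\cong(\R P^{n-1})^d\times(\mathbb S^{n-1})^{m-d}.
\]
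For an invariant set $Y\subset S_c$ we write $[Y]=(Y\cap S^n)/G$. Let $x_i\in\mathrm H^1(X_n)$ be the generator coming from the $i$-th projective factor, and put $\omega=\prod_{i\le d}x_i^{k_i+s}\in\mathrm H^q(X_n)$.

\begin{lemma}\label{link}
\begin{itemize}
\item[(a)] The class $\omega$ vanishes on $X_n\setminus[Z]$.
\item[(b)] If $z\in(H_n)^{m-d}$, then $\omega$ does not vanish on any open set containing $[A(z)]$.
\item[(c)] On $U=X_n\setminus[\Gamma_R]$ there is a class $\xi\in\mathrm H^q(U)$ which equals $\omega$ on $[\|u\|^2<R]$ and vanishes on $X_n\setminus[Z_R]$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two standard facts. First, let $\psi:H_n\to\R^l$ be odd and continuous. On the open set $[\psi(u_i)\ne0]$ the class $x_i$ is pulled back from $\R P^{l-1}$, so $x_i^l$ vanishes there. Second, if finitely many classes vanish on respective open sets, then their product vanishes on the union.

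For (a), apply these facts to the maps $\psi_i(v)=(\int v\phi_1,\dots,\int v\phi_{k_i},\sigma_s(v))$.

For (b), suppose that $\omega$ vanishes on an open set $O\supset[A(z)]$. Then $\prod_ix_i^{k_i+2s}$ vanishes on $O\cup\bigcup_{i\le d}[\sigma_s(u_i)\ne0]$. This set contains $\prod_i\R P^{k_i+2s}\times\{z\}$, where that class is nonzero, a contradiction.

The two open sets in (c) cover $U$, and $\omega$ vanishes on their intersection by (a). So (c) follows from the Mayer--Vietoris sequence.
\end{proof}

\begin{definition}
A functional $f$ has the \emph{linking geometry with levels $a<b$} if
\begin{equation}\label{L}
\max_{A(z)}\|u\|^2<R,\qquad a<\inf_{Z_R}f,\qquad\max_{A(z)}f<b<\inf_{\Gamma_R}f .
\end{equation}
\end{definition}

\subsection{The energy levels}

Fix $\kappa_1,\dots,\kappa_d>0$. For a large integer $k$ we choose
\begin{equation}\label{par}
k_i=\lceil\kappa_ik\rceil,\quad s=\lceil k^{3/4}\rceil,\quad z=(\sqrt{c_i}\,\phi_1)_{i>d},\quad\ell_k=\frac{\La_k}2\sum_{i\le d}c_i\kappa_i^{2/N},\quad R=4\ell_k .
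\end{equation}

\begin{lemma}\label{levels}
Assume $d=m$ or $N=3$. Fix $c_1,\dots,c_d$, an upper bound for the other masses, and a compact set $J\subset(0,\infty)$. There are $\ep_k\to0^+$ such that the following holds for all large $k$ and all $\theta\in J$. If $d=m$, or if
\begin{equation}\label{block}
\int F(0,u'')\le1\quad\text{on }Z_R,
\end{equation}
then $E_\theta$ has the linking geometry with levels $(\theta\mp\ep_k)\ell_k$, and $\inf_{\Gamma_R}E_\theta\ge(2\theta-\ep_k)\ell_k$.
\end{lemma}

\begin{proof}
By Weyl's law, $\ell_k$ is of order $k^{2/N}$, and
\[
\max_{A(z)}\|u\|^2\le\sum_{i\le d}c_i\La_{k_i+2s+1}+O(1)=(2+o(1))\ell_k,\qquad\inf_Z\|u\|^2\ge\sum_{i\le d}c_i\La_{k_i}=(2+o(1))\ell_k .
\]
On $A(z)\cup Z_R$, Lemma \ref{width} gives $|u'|_4^4\le CR^{N/2}/s\le Ck^{1/4}=o(\ell_k)$. If $d<m$, then $N=3$ and $|u''|_4^2\le CR^{3/4}\le Ck^{1/2}$, so $|u'|_4^2|u''|_4^2\le Ck^{5/8}=o(\ell_k)$. Since $|F(u)-F(0,u'')|\le C(|u'|^4+|u'|^2|u''|^2)$, we obtain
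\[
E_\theta(u)=\frac\theta2\|u\|^2-\int F(0,u'')+o(\ell_k)\qquad\text{uniformly on }A(z)\cup Z_R .
\]
The claims follow from \eqref{block} and $\int F(0,z)=O(1)$.
\end{proof}

\section{General framework: a minimax principle with a parameter}\label{S3}

The following finite-dimensional form of the monotonicity trick controls the level, the Morse index and the derivative in the parameter at the same critical point.

\begin{proposition}\label{minimax}
Let $X$ be a closed smooth manifold, $f,g\in C^\infty(X)$, and $f_\theta=f+\theta g$ for $\theta\in J=[\theta_0,\theta_1]$, where $\theta_0<\theta_1$. Let $U\subset X$ be open, $\xi\in\mathrm H^q(U)$, and $a,b\in C(J)$. Assume that for every $\theta\in J$:
\begin{itemize}
\item[(a)] $f_\theta>b(\theta)$ on $\partial U$;
\item[(b)] $\xi$ vanishes on $U\cap\{f_\theta<a(\theta)\}$;
\item[(c)] $\xi$ does not vanish on $U\cap\{f_\theta<b(\theta)\}$.
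\end{itemize}
Let $\mathcal K_\theta$ be the set of critical points of $f_\theta$ in $U$ with value in $[a(\theta),b(\theta)]$ and Morse index at most $q$. Then $\mathcal K_\theta\ne\emptyset$, the function $\gamma(\theta)=\min_{\mathcal K_\theta}g$ is lower semicontinuous, and
\[
\int_J\gamma(\theta)\,d\theta\le b(\theta_1)-a(\theta_0).
\]
\end{proposition}

\begin{proof}
Embed $X$ in a Euclidean space. By Sard's theorem, for each $\theta$ the function $f_\theta+p$ is Morse for almost every linear function $p$. By Fubini's theorem there are linear functions $p_j\to0$ such that $f_\theta+p_j$ is Morse for almost every $\theta$. Put
\[
e_j(\theta)=\inf\big\{t:\ \xi\text{ does not vanish on }U\cap\{f_\theta+p_j<t\}\big\}.
\]
Then $e_j$ is Lipschitz with constant $\max|g|$, and $a-o(1)\le e_j\le b+o(1)$ uniformly on $J$. By (a) and compactness, for large $j$ we have $f_\theta+p_j>e_j(\theta)$ on $\partial U$ for all $\theta\in J$.

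Suppose that $f_\theta+p_j$ is Morse. For small $\tau>0$ the sets $U_\pm=U\cap\{f_\theta+p_j\le e_j(\theta)\pm\tau\}$ are compact, and $\xi$ vanishes on $U_-$ but not on $U_+$. So $\mathrm H^q(U_+,U_-)\ne0$. By the cell attachment theorem \cite[\S3]{Mi}, there is a critical point in $U$ of index $q$ at the level $e_j(\theta)$.

Suppose also that $e_j$ is differentiable at $\theta$. For $\vartheta$ near $\theta$ the function $f_\vartheta+p_j$ is Morse, and its critical points form finitely many smooth branches $x(\vartheta)$ of constant index. Along each of them
\[
\frac d{d\vartheta}(f_\vartheta+p_j)(x(\vartheta))=g(x(\vartheta)).
\]
One branch of index $q$ lies in $U$ at the level $e_j(\vartheta)$ for a sequence $\vartheta\to\theta$, $\vartheta\ne\theta$. For this branch, $x(\theta)$ lies in $U$, has level $e_j(\theta)$, and satisfies $g(x(\theta))=e_j'(\theta)$.

Now let $j\to\infty$. By (a) and the lower semicontinuity of the index, the limit points of these critical points belong to $\mathcal K_\theta$. Hence $\mathcal K_\theta\ne\emptyset$ and $\gamma(\theta)\le\liminf_je_j'(\theta)$ for almost every $\theta$. The set $\{(\theta,x):x\in\mathcal K_\theta\}$ is compact, so every $\mathcal K_\theta$ is nonempty and $\gamma$ is lower semicontinuous. Fatou's lemma gives
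\[
\int_J\gamma\le\liminf_j\big(e_j(\theta_1)-e_j(\theta_0)\big)\le b(\theta_1)-a(\theta_0).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
Let $z\in(H_n)^{m-d}$. Let $f_\theta=f+\theta g$, $\theta\in J$, be $G$-invariant functionals on $S_c$ which are smooth on $S^n$ and have the linking geometry with continuous levels $a(\theta)<b(\theta)$. Then Proposition \ref{minimax} applies on $X_n$, with $U$ and $\xi$ from Lemma \ref{link}(c). If $f_\theta>b(\theta)$ on all of $S^n\cap\{\|u\|^2=R\}$, it also applies with $U=[\|u\|^2<R]$.
\end{corollary}

\begin{proof}
Condition (a) is immediate. Condition (b) holds because $\{f_\theta<a(\theta)\}$ does not meet $Z_R$. The open set $[f_\theta<b(\theta),\ \|u\|^2<R]$ contains $[A(z)]$, so (c) follows from Lemma \ref{link}(b).
\end{proof}

\section{Compactness, preservation of signs, and an a priori bound}\label{S4}

We call a sequence $(u^n)$ in $S_c$ \emph{admissible} if it is bounded in $\HH$ and, when $N=4$, satisfies $\|u^n\|^2\le\rho$.

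\begin{lemma}\label{limit}
Let $Y_n=H_n$ for all $n$, or $Y_n=H_0^1(\Omega)$ for all $n$. Let $u^n\in S_c\cap(Y_n)^m$ with $u^n\rightharpoonup u$ in $\HH$, let $\theta_n\to\theta>0$, and let $h^n\to h$ in $L^2$. Assume that for all $i$,
\begin{equation}\label{gal}
\int\nabla u_i^n\cdot\nabla\varphi+\la_i^n\int u_i^n\varphi=\theta_n^{-1}\int\big(V_i(u^n)u_i^n+h_i^n\big)\varphi\qquad\text{for all }\varphi\in Y_n .
\end{equation}
Then the following hold along a subsequence.
\begin{itemize}
\item[(a)] $u\in S_c$, $\la_i^n\to\la_i$, and $-\Delta u_i+\la_iu_i=\theta^{-1}(V_i(u)u_i+h_i)$.
\item[(b)] If $(u^n)$ is admissible and $\theta_n\ge1$, then $u^n\to u$ in $\HH$.
\item[(c)] If $h^n=0$ and $\Q_{u^n}$ has index at most $q_0$ on $(Y_n)^m$, then $\ind(u)\le q_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $\varphi=u_i^n$ bounds $\la_i^n$. Part (a) follows since $u^n\to u$ in $L^2$ and $\nabla F(u^n)\rightharpoonup\nabla F(u)$ in $L^{4/3}$.

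For (b), test with the difference between $u^n$ and the projection of $u$ on $(Y_n)^m$. This gives
\[
\|u^n-u\|^2=\theta_n^{-1}\int(\nabla F(u^n)-\nabla F(u))\cdot(u^n-u)+o(1).
\]
For $N=3$ the integral tends to zero by compactness in $L^4$. For $N=4$ it is absorbed by \eqref{rho1}.

For (c), suppose that $\Q_u$ is negative definite on a space of dimension $q_0+1$. By density we may take this space inside $(H_{n_0})^m$ for some $n_0$, so that it consists of bounded functions. Since $D^2F(u^n)\to D^2F(u)$ in $L^1$, the form $\Q_{u^n}$ is negative definite on it for large $n$, a contradiction.
\end{proof}

At a critical point of $E_\theta|_{S^n}$, the Hessian is the restriction of $\theta\Q_u$ to a subspace of codimension $m$ in $(H_n)^m$. So for critical points of Morse index at most $q$, part (c) applies with $q_0=q+m$.

The next lemma is a known form of the strong maximum principle; see \cite{BP}. We include the short proof.

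\begin{lemma}\label{smp}
Let $W\in L^2(\Omega)$, and let $0\le v\in H_0^1(\Omega)\setminus\{0\}$ satisfy $-\Delta v\ge Wv$ weakly. Then $v>0$ a.e., and $\int W\zeta^2\le\|\zeta\|^2$ for all $\zeta\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Put $v_\ep=\log(1+v/\ep)$. Testing with $\zeta^2/(v+\ep)$ gives
\[
\int|\zeta\nabla v_\ep-\nabla\zeta|^2+\int W\frac v{v+\ep}\zeta^2\le\|\zeta\|^2 .
\]
So $\nabla v_\ep$ is bounded in $L^2_{\rm loc}$. If $v$ vanishes on a subset of positive measure of a ball $B\Subset\Omega$, the Poincar\'e inequality bounds $v_\ep$ in $L^2(B)$, and therefore $v=0$ in $B$. Since $\Omega$ is connected, $v>0$ a.e. The inequality follows by letting $\ep\to0$.
\end{proof}

\begin{lemma}\label{sign}
Let $(u^n)$ be admissible, $\theta_n\ge1$, and $(\la^n)\subset\R$ bounded. Fix $i$ and let $v_n=u_i^n$ or $v_n=-u_i^n$. If
\[
-\Delta v_n+\la^nv_n\ge\theta_n^{-1}V_i(u^n)v_n\quad\text{weakly},\qquad v_n\rightharpoonup v\ge0,
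\]
then $v_n\ge0$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose that $v_n^-\ne0$ along a subsequence. We may assume $\theta_n^{-1}V_i(u^n)-\la^n\rightharpoonup W$ in $L^2$ and $v_n\to v$ in $L^2$ and a.e. Then $-\Delta v\ge Wv$ and $|v|_2^2=c_i$. By Lemma \ref{smp}, $v>0$ a.e., so the measure of $\{v_n<0\}$ tends to zero. The H\"older and Sobolev inequalities give $|v_n^-|_r=o(1)\|v_n^-\|$ for every $r<2N/(N-2)$. Testing with $v_n^-$, we find
\[
\|v_n^-\|^2\le|\la^n||v_n^-|_2^2+\int|V_i(u^n)|(v_n^-)^2\le\Big(\frac12+o(1)\Big)\|v_n^-\|^2 .
\]
For the last integral we used $r=4$ if $N=3$, and \eqref{rho1} if $N=4$. This is a contradiction.
\end{proof}

The following bound is the only place where the regularity of $\partial\Omega$ is used.

\begin{lemma}\label{apriori}
Let $N=3$ and $\theta_n\to1$. Let $u^n$ solve \eqref{Pt} with $\theta=\theta_n$, and assume that $\ind(u^n)\le q_0$ and $E_{\theta_n}(u^n)\le b$. Then $(u^n)$ has a subsequence which is bounded in $\HH$.
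\end{lemma}

\begin{proof}
\emph{Step 1: stability away from finitely many points.} We have $\nabla F(u)\cdot u=4F(u)$ and $D^2F(u)[u,u]=12F(u)$. For a Lipschitz function $\zeta$, testing \eqref{Pt} with $\zeta^2u^n$ therefore gives
\begin{equation}\label{stab}
\Q_{u^n}(\zeta u^n)=\int|\nabla\zeta|^2|u^n|^2-8\theta_n^{-1}\int\zeta^2F(u^n).
\end{equation}
Call a ball $B\subset\R^3$ \emph{$n$-stable} if \eqref{stab} is nonnegative for every Lipschitz $\zeta$ with compact support in $B$. Among disjoint balls, at most $q_0$ are $n$-unstable.

Call $x\in\overline\Omega$ \emph{singular} for a subsequence if every ball centred at $x$ is $n$-unstable for all large $n$ in that subsequence. There are at most $q_0$ singular points, and they remain singular for further subsequences. Pass to a subsequence whose singular set $\Sigma$ has the largest possible cardinality. Then each $x\in\overline\Omega\setminus\Sigma$ is the centre of a ball which is $n$-stable for all large $n$. Otherwise a diagonal subsequence would have $x$ as an additional singular point.

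\emph{Step 2: a vector field.} Let $\nu$ be the outer normal and let $r>0$ be small. For $p\in\Sigma$ put $y_p=p$ if $p\in\Omega$, and $y_p=p-\frac r2\nu(p)$ if $p\in\partial\Omega$. In the second case, for $x\in\partial\Omega\cap B_{2r}(y_p)$,
\[
(x-y_p)\cdot\nu(x)=(x-p)\cdot\nu(x)+\tfrac r2\,\nu(p)\cdot\nu(x)=\tfrac r2+o(r).
\]
Fix $r$ so small that these quantities are positive, the balls $B_{2r}(y_p)$ are disjoint, and those with $p\in\Omega$ lie in $\Omega$. Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Set
\[
Y(x)=\sum_{p\in\Sigma}\psi\big(|x-y_p|/r\big)(x-y_p),\qquad h=3-\dv Y .
\]
The matrix $DY$ is symmetric and $DY\le I$, so $h\ge0$. Moreover $h=0$ near $\Sigma$, and $Y\cdot\nu\ge0$ on $\partial\Omega$.

The function $\sqrt h$ is Lipschitz, because $h\ge0$ has bounded second derivatives on $\R^3$. Cover $\overline\Omega\cap\operatorname{supp}h$ by finitely many balls which are $n$-stable for large $n$. Choose smooth functions $\zeta_l$, compactly supported in these balls, with $\sum\zeta_l^2=1$ on that set. Taking $\zeta=\zeta_l\sqrt h$ in \eqref{stab}, summing, and using the mass constraint, we get
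\begin{equation}\label{out}
\theta_n^{-1}\int(3-\dv Y)F(u^n)\le C .
\end{equation}

\emph{Step 3: the local Pohozaev identity.} We drop the index $n$. Since $\nabla F(u)\in L^2$, we have $u\in H^2(\Omega,\R^m)$. Multiplying \eqref{Pt} by $Y\cdot\nabla u_i$ and summing gives
\[
\sum_i\int DY[\nabla u_i,\nabla u_i]-\int\dv Y\Big(\frac12|\nabla u|^2+\frac12\sum_i\la_iu_i^2-\frac{F(u)}\theta\Big)=\frac12\int_{\partial\Omega}|\partial_\nu u|^2\,Y\cdot\nu\ge0 .
\]
Multiplying instead by $u_i\dv Y$ gives
\[
\int\dv Y\Big(|\nabla u|^2+\sum_i\la_iu_i^2-\frac{4F(u)}\theta\Big)=\frac12\int|u|^2\Delta(\dv Y)=O(1).
\]
Combining these identities eliminates the multipliers and yields $\theta^{-1}\int F(u)\dv Y\le\|u\|^2+C$. Adding \eqref{out}, we obtain $3\theta^{-1}\int F(u)\le\|u\|^2+C$. Hence $b\ge E_\theta(u)\ge\frac\theta6\|u\|^2-C$.
\end{proof}

\section{Sign-changing normalized solutions}\label{S5}

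We treat a general $d$, since the results of this section are also needed for semi-nodal solutions.

Let $\Phi(t)=e^{-1/t}$ for $t>0$ and $\Phi(t)=0$ for $t\le0$. All derivatives of $\Phi$ are bounded, $\Phi'\ge0$, and $\int\Phi(v)=0$ if and only if $v\le0$ a.e. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Given $\eta,L,\delta>0$, put
\[
w(v)=\chi\Big(\delta^{-1}\int\Phi(v)\Big),\qquad D(u)=\sum_{i\le d}\big(2-w(u_i)-w(-u_i)\big),\qquad T(u)=\sum_{i>d}w(-u_i).
\]
For $\theta\in[1,1+\eta]$ define
\begin{equation}\label{pen}
f_\theta=E_\theta-(1+\eta-\theta)LD+(\theta-1)LT,\qquad g=\partial_\theta f_\theta=\tfrac12\|u\|^2+L(D+T).
\end{equation}
These functionals are $G$-invariant and smooth on each $S^n$. Both $D$ and $T$ are nonnegative, and every $w(\pm u_i)$ enters $f_\theta$ with a nonnegative coefficient.

\begin{proposition}\label{remove}
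Fix $a<b$ and $q$. Assume that for every small $\eta>0$ there is $L>0$ with the following property. For every small $\delta>0$ and every $n\ge n_0(\eta,\delta)$, there are $\theta\in[1,1+\eta]$ and a critical point $u$ of $f_\theta|_{S^n}$, of Morse index at most $q$, such that
\[
a\le f_\theta(u)\le b,\qquad g(u)\le L/2,\qquad\text{and, if }N=4,\quad\|u\|^2\le\rho .
\]
Then \eqref{P} has a solution of type $d$ with $a\le E(u)\le b$.
\end{proposition}

\begin{proof}
\emph{Step 1: $n\to\infty$.} Fix $\eta$ and $\delta$, and call the given points $u^n$. They satisfy $\|u^n\|^2\le L$ and $D(u^n)+T(u^n)\le\frac12$. They solve \eqref{gal} with $Y_n=H_n$ and
\[
h_i^n=\tau_{i,n}^-\Phi'(-u_i^n)-\tau_{i,n}^+\Phi'(u_i^n).
\]
The numbers $\tau_{i,n}^\pm\ge0$ are bounded in $n$, and $\tau_{i,n}^\pm=0$ if $\int\Phi(\pm u_i^n)>2\delta$. By Lemma \ref{limit}, a subsequence converges strongly to some $u=u^\delta\in S_c$. For some $\theta\in[1,1+\eta]$ the limit satisfies the same bounds and
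\begin{equation}\label{peneq}
-\Delta u_i+\la_iu_i=\theta^{-1}\big(V_i(u)u_i+\tau_i^-\Phi'(-u_i)-\tau_i^+\Phi'(u_i)\big).
\end{equation}
Here $\tau_i^\pm\ge0$, and $\tau_i^\pm=0$ if $\int\Phi(\pm u_i)>2\delta$.

\emph{Step 2: the penalty is inactive for small $\delta$.} Keep $\eta$ fixed. We claim that, for small $\delta$, each number $\int\Phi(\pm u_i^\delta)$ is either zero or larger than $2\delta$.

Otherwise there are $\delta_j\to0$, an index $i$ and a fixed sign such that $v_j=\pm u_i^{\delta_j}$ satisfies $0<\int\Phi(-v_j)\le2\delta_j$. Since $L$ does not depend on $\delta$, the sequence $(u^{\delta_j})$ is admissible. Along a subsequence, $v_j\rightharpoonup v$ with $v\ge0$ and $|v|_2^2=c_i$. So $\int\Phi(v_j)>2\delta_j$ for large $j$, and \eqref{peneq} becomes
\[
-\Delta v_j+\la^jv_j=\theta_j^{-1}\big(V_i(u^{\delta_j})v_j+\tau_j\Phi'(-v_j)\big),\qquad\tau_j\ge0 .
\]
Testing with $v_j^+$ removes the last term. Since $|v_j^+|_2^2\to c_i$, it shows that $\la^j$ is bounded. Lemma \ref{sign} now gives $v_j\ge0$, which contradicts $\int\Phi(-v_j)>0$. This proves the claim.

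Fix such a $\delta$. Near $u^\delta$ each $w(\pm u_i)$ is constant and equal to $0$ or $1$. Since $D+T\le\frac12$ at $u^\delta$, we have $D=T=0$ near $u^\delta$. By the claim, $u_i^\delta$ changes sign for $i\le d$ and is nonnegative for $i>d$. Moreover, for large $n$ the points $u^n$ of Step 1 are critical points of $E_{\theta_n}|_{S^n}$ of Morse index at most $q$. So $u^\delta$ solves \eqref{Pt}, with $a\le E_\theta(u^\delta)\le b$ and $\ind(u^\delta)\le q+m$.

\emph{Step 3: $\eta\to0$.} Step 2 gives such solutions for a sequence of parameters $\theta\ge1$ tending to $1$. A subsequence is admissible, by Lemma \ref{apriori} if $N=3$ and by assumption if $N=4$. By Lemma \ref{limit} it converges strongly, together with its multipliers, to a solution $u$ of \eqref{P} with $a\le E(u)\le b$. For $i\le d$, Lemma \ref{sign} excludes both $u_i\ge0$ and $u_i\le0$. For $i>d$ we have $u_i\ge0$ and $u_i\ne0$. The solution is smooth in $\Omega$ by the Brezis--Kato argument, so these components are positive by the strong maximum principle.
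\end{proof}

\begin{proposition}\label{exist}
Assume that $E$ has the linking geometry with levels $a<b$, and that the components of $z$ are nonnegative. If $N=4$, assume also that $R=\rho$ and $b<\rho/4$. Then \eqref{P} has a solution of type $d$ with $a\le E(u)\le b$, provided that, when $N=4$, also $b+4d(b-a)<\rho/4$.
\end{proposition}

\begin{proof}
For small $\eta$, condition \eqref{L} holds for all $E_\theta$ with $\theta\in[1,1+\eta]$. Put $L=2(b-a)/\eta$.

The closure of $Z_R$ in $L^2$ is compact. At each of its points, $u_1,\dots,u_d$ are nonzero and orthogonal to $\phi_1$, so they change sign. Hence $D=0$ on $Z_R$ for small $\delta$, and $f_\theta\ge E_\theta$ there.

Let $z^n$ consist of the normalized projections on $H_n$ of the components of $z$. Then $z^n\to z$ in $H_0^1$. So for large $n$ we have $T=0$, $f_\theta\le E_\theta<b$ and $\|u\|^2<R$ on $A(z^n)$. Thus $f_\theta$ has the linking geometry with levels $a<b$ and with $z^n$ in place of $z$.

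If $N=4$ and $\|u\|^2=\rho$, then \eqref{rho2} and $D\le2d$ give
\[
f_\theta(u)\ge\rho/4-2d\eta L=\rho/4-4d(b-a)>b .
\]
In that case we use $U=[\|u\|^2<\rho]$ in Corollary \ref{cor}.

In both dimensions we obtain $\int_1^{1+\eta}\gamma\le b-a$. So $\gamma(\theta)\le L/2$ for some $\theta$, and Proposition \ref{remove} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $d=m$ and $\kappa_i=1$ in \eqref{par}, so that $\ell_k=\frac12\La_k\sum c_i$. By Lemma \ref{levels} with $J=\{1\}$ and Proposition \ref{exist}, for every large $k$ there is a sign-changing solution with $|E(u^k)-\ell_k|\le\ep_k\ell_k$.
\end{proof}

\section{Semi-nodal normalized solutions}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}(i) and (iii)]
Use \eqref{par} with $\kappa_i=1$. In case (i) we have $F(0,u'')\le0$, so \eqref{block} holds for every $k$. Lemma \ref{levels} and Proposition \ref{exist} give solutions of type $d$ with energies $(1+o(1))\ell_k$.

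For (iii), apply Lemma \ref{levels} with the bound $\max_{i>d}c_i\le1$. Choose $j$ large values of $k$ for which the intervals $[(1-\ep_k)\ell_k,(1+\ep_k)\ell_k]$ are disjoint. On $Z_R$ we have $\int F(0,u'')\le C|u''|_2R^{3/2}$. So \eqref{block} holds for these values of $k$ once $\max_{i>d}c_i$ is small, and Proposition \ref{exist} gives a solution with energy in each interval.
\end{proof}

In case (ii) the positive components lie in an energy well of fixed depth, which may be much smaller than the error $\ep_k\ell_k$. We therefore compare with the exact minimax level of the first $d$ components.

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
A bar denotes the objects attached to the system with the $d$ components $u'$ alone, all of them sign-changing. Thus $X_n=\bar X_n\times X_n''$, where $X_n''=S''\cap(H_n)^{m-d}$, and
\[
f_\theta(u)=\bar f_\theta(u')+r_\theta(u),\qquad r_\theta(u)=E_\theta(0,u'')-\frac12\sum_{i\le d<j}\beta_{ij}\int u_i^2u_j^2+(\theta-1)LT(u).
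\]
Let $\ep=\rho/20$, $\eta\le1$ and $z=(\sqrt{c_i}\phi_1)_{i>d}$. We use \eqref{rho2}, the sign of the couplings, and the bound $\int u_i^2\phi_1^2\le c_i|\phi_1|_\infty^2$. They give $c_*>0$, independent of $k,\eta,L,\delta,n$, such that for $\max_{i>d}c_i<c_*$,
\begin{equation}\label{well}
r_\theta(u)\ge\tfrac14\|u''\|^2\ \text{ if }\|u''\|^2\le\rho,\qquad r_\theta(u',z)\le\ep\ \text{ for all }u'\in S',\qquad\|z\|^2<\rho .
\end{equation}

Take $\kappa_i=1$ and $k$ large. By Lemma \ref{levels}, $\bar E$ has the linking geometry with levels $a=(1-\ep_k)\ell_k$ and $b=(1+\ep_k)\ell_k$, and $\bar E>b+\rho$ on $\bar\Gamma_R$. Fix an integer $M\ge(b-a)/\ep$, and for small $\eta$ put $L=8\ep M/\eta$. Let $\bar U$ and $\bar\xi$ be given by Lemma \ref{link}(c). As in the proof of Proposition \ref{exist}, for small $\delta$ and large $n$ we have $\bar f_\theta>b+\rho$ outside $\bar U$, and
\[
e(\theta)=\inf\big\{t:\ \bar\xi\text{ does not vanish on }\bar U\cap\{\bar f_\theta<t\}\big\}\in[a,b].
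\]
Both $\bar f_\theta$ and $e(\theta)$ are nondecreasing in $\theta$. So there is an interval $J=[\theta_0,\theta_1]\subset[1,1+\eta]$ of length $\eta/M$ with $e(\theta_1)\le e+\ep$, where $e=e(\theta_0)$. Define the open sets
\begin{gather*}
O=\bar U\cap\{\bar f_{\theta_0}<e-\ep\},\qquad U_1=\bar U\times\{\|u''\|^2<\rho\},\\
U_2=(O\times X_n'')\cup\big(\bar X_n\times\{\|u''\|^2>\rho\}\big),\qquad U=U_1\cup U_2 .
\end{gather*}
The pullback of $\bar\xi$ to $U_1$ vanishes on $U_1\cap U_2=O\times\{\|u''\|^2<\rho\}$. By Mayer--Vietoris it extends to a class $\xi\in\mathrm H^q(U)$ which vanishes on $U_2$.

We check the hypotheses of Proposition \ref{minimax} on $J$, with levels $e-\ep$ and $e+3\ep$. A point outside $U_2$ has $u'\notin O$ and $\|u''\|^2\le\rho$. By \eqref{well} it satisfies
\[
f_\theta(u)\ge\bar f_\theta(u')+\tfrac14\|u''\|^2\ge e-\ep+\tfrac14\|u''\|^2 .
\]
This proves (b). If the point is also outside $U_1$, then $u'\notin\bar U$ or $\|u''\|^2=\rho$. In both cases $f_\theta(u)>e+3\ep$, which proves (a). Finally, $U_1\cap\{f_\theta<e+3\ep\}$ contains $(\bar U\cap\{\bar f_\theta<e+2\ep\})\times\{z\}$. The class $\xi$ does not vanish there, because $e(\theta)\le e+\ep$. This proves (c).

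Hence, for some $\theta\in J$, there is a critical point of $f_\theta|_{S^n}$ of Morse index at most $q$, with level in $[a-\rho,b+\rho]$ and $g\le4\ep M/\eta=L/2$. Proposition \ref{remove} gives a solution of type $d$ with energy in $[a-\rho,b+\rho]$. Since $c_*$ does not depend on $k$, we may let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\bar c=\sum_{i\le d}c_i$. If $d=m$, put $e_0=0$. If $d<m$, put
\[
e_0=\inf\{E(0,u''):u''\in S'',\ \|u''\|^2\le\rho\}.
\]
For small masses, \eqref{rho2} and testing with multiples of $\phi_1$ give $0\le e_0\le\La_1\sum_ic_i$. Choose $z\in S''$ with $\|z\|^2\le\rho$ and $E(0,z)\le e_0+\La_1\bar c$. Taking absolute values, we may assume that its components are nonnegative. By \eqref{rho2}, $\|z\|^2\le8\La_1\sum_ic_i$.

Take $k_1=\dots=k_d=k$, $s=1$ and $R=\rho$. For $\|u\|^2\le\rho$, \eqref{rho2} gives
\[
E(u)\ge\tfrac14\|u\|^2,\qquad\tfrac14\|u'\|^2\le E(u)-E(0,u'')\le\tfrac34\|u'\|^2 .
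\]
We have $\|u'\|^2\ge\La_k\bar c$ on $Z$ and $\|u'\|^2\le\La_{k+3}\bar c$ on $A(z)$. So, if $\max_ic_i$ is small in terms of $k$, all hypotheses of Proposition \ref{exist} hold with
\[
a=e_0+\tfrac15\La_k\bar c,\qquad b=e_0+2\La_{k+3}\bar c .
\]
It remains to choose $j$ values of $k$ for which the intervals $[\La_k/5,2\La_{k+3}]$ are disjoint.
\end{proof}

\section{The Sobolev critical case}\label{S7}

In this section $N=4$ and $d=m$. We fix a compact interval $J=[\theta_0,\theta_1]\subset(0,\infty)$ and write $|c|$ for the Euclidean norm of $c$. The first step is a lower bound for the Morse index which uses only the mass constraint.

\begin{lemma}\label{weyl}
For every $\ep>0$ there is $C_\ep$ such that every solution of \eqref{Pt} with $\theta\in J$ satisfies
\[
\ind(u)\ge(1-\ep)\,\alpha\sum_i(\la_i^-)^2-C_\ep .
\]
\end{lemma}

\begin{proof}
We have $\Q_u(\varphi)\le\sum_i\int(|\nabla\varphi_i|^2+\la_i\varphi_i^2+W\varphi_i^2)$ with $W=C|u|^2$, and $|W|_1\le C$. Fix $i$ with $t=-\la_i\ge1$. Let $Y$ be the span of the $\phi_l$ with $\La_l\le t-\sqrt t$. The Dirichlet heat kernel is bounded by the Gaussian kernel, so
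\[
\sum_{\La_l\le t}\phi_l(x)^2\le e\sum_le^{-\La_l/t}\phi_l(x)^2\le Ct^2 .
\]
Hence the nonnegative form $\int W\varphi^2$ has trace at most $Ct^2$ on $(Y,|\cdot|_2)$. At most $Ct^{3/2}$ of its eigenvalues are $\ge\sqrt t$. On the span of the remaining eigenvectors, the form $\int(|\nabla\varphi|^2-t\varphi^2+W\varphi^2)$ is negative definite. By Weyl's law this span has dimension at least $(1-\ep)\alpha t^2-C_\ep$. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In \eqref{par} take $\kappa_i=c_i^2$. Then
\[
\ell_k=\tfrac12|c|^2\La_k,\qquad q=(1+o(1))|c|^2k=(1+o(1))\,\alpha|c|^2\La_k^2 .
\]

\emph{Step 1: weak limits.} By Lemma \ref{levels} and Corollary \ref{cor}, Proposition \ref{minimax} applies to $E_\theta$ on $X_n$, with $g=\frac12\|u\|^2$ and levels $(\theta\mp\ep_k)\ell_k$. Call the resulting function $\gamma_{k,n}$, and put $\gamma_k=\liminf_n\gamma_{k,n}/\ell_k$. By Fatou's lemma,
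\begin{equation}\label{mean}
\int_J\gamma_k\le|J|+2\ep_k .
\end{equation}
Suppose that $\gamma_k(\theta)<\infty$. Along a subsequence there are critical points $u^n$ of $E_\theta|_{S^n}$, of Morse index at most $q$, with $E_\theta(u^n)\ge(\theta-\ep_k)\ell_k$ and $\|u^n\|^2\to2\ell_k\gamma_k(\theta)$. Testing their equations with $u^n$ gives
\[
-\sum_ic_i\la_i^n=\frac4\theta E_\theta(u^n)-\|u^n\|^2 .
\]
By Lemma \ref{limit}(a) and (c), a weak limit $u^{k,\theta}$ solves \eqref{Pt} and satisfies
\begin{equation}\label{two}
\ind(u^{k,\theta})\le q+m,\qquad-\sum_ic_i\la_i\ge\big(2-\gamma_k(\theta)-2\ep_k/\theta_0\big)|c|^2\La_k .
\end{equation}

\emph{Step 2: locating all the multipliers.} Let $y=y^{k,\theta}\in\R^m$ have components $\la_i^-/\La_k$. By Lemma \ref{weyl} and \eqref{two}, uniformly in $\theta$,
\[
|y|^2\le(1+o(1))|c|^2,\qquad c\cdot y\ge\big(2-\gamma_k(\theta)-o(1)\big)|c|^2 .
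\]
Expanding the square, we find numbers $\ep_k'\to0$, independent of $\theta$, such that
\begin{equation}\label{conv}
|y^{k,\theta}-c|^2\le2|c|^2\big(\gamma_k(\theta)-1+\ep_k'\big).
\end{equation}
So the functions $\gamma_k-1+\ep_k'$ are nonnegative, and by \eqref{mean} their integrals over $J$ tend to zero. A subsequence tends to zero almost everywhere. For almost every $\theta\in J$ we therefore have solutions of \eqref{Pt} with $-\la_i/\La_k\to c_i$ for every $i$.

If $F\le0$, then $\frac12\|u\|^2\le E_\theta(u)/\theta$, so $\gamma_k(\theta)\le1+\ep_k/\theta_0$. In that case \eqref{conv} gives the same conclusion for every $\theta\in J$.

\emph{Step 3: signs.} Fix $\zeta\in C_c^\infty(\Omega)$ with $|\zeta|_2=1$. If a component $u_i$ of a solution of \eqref{Pt} does not change sign, Lemma \ref{smp} gives
\[
-\la_i\le\|\zeta\|^2+\theta_0^{-1}|\zeta|_\infty^2|V_i(u)|_1\le C .
\]
So the solutions of Step 2 are sign-changing for large $k$. Finally, if $u$ solves \eqref{Pt}, then $\theta^{-1/2}u$ solves \eqref{P} with masses $c/\theta$ and the same multipliers. Since $J$ was arbitrary, the theorem follows with $t=1/\theta$.
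\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL} A. Bahri, P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, Comm. Pure Appl. Math. 45 (1992), 1205--1215.

\bibitem{BCJS} J. Borthwick, X. Chang, L. Jeanjean, N. Soave, Bounded Palais--Smale sequences with Morse type information for some constrained functionals, Trans. Amer. Math. Soc. 377 (2024), 4481--4517.

\bibitem{BP} H. Brezis, A. C. Ponce, Remarks on the strong maximum principle, Differential Integral Equations 16 (2003), 1--12.

\bibitem{DHM} R. A. DeVore, R. Howard, C. Micchelli, Optimal nonlinear approximation, Manuscripta Math. 63 (1989), 469--478.

\bibitem{DKLT} R. A. DeVore, G. Kyriazis, D. Leviatan, V. M. Tikhomirov, Wavelet compression and nonlinear $n$-widths, Adv. Comput. Math. 1 (1993), 197--214.

\bibitem{FH} E. Fadell, S. Husseini, An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems, Ergodic Theory Dynam. Systems 8$^*$ (1988), 73--85.

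\bibitem{GW} D. Galant, T. Weth, Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{LS} A. C. Lazer, S. Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, Nonlinear Anal. 12 (1988), 761--775.

\bibitem{LSWZ} T. Liu, L. Song, Q. Wu, W. Zou, Multiple sign-changing and semi-nodal normalized solutions for a Gross--Pitaevskii type system on bounded domains: the $L^2$-supercritical case, arXiv:2506.22152.

\bibitem{Mi} J. Milnor, Morse Theory, Princeton University Press, 1963.

\bibitem{NR} B. Noris, M. Ramos, Existence and bounds of positive solutions for a nonlinear Schr\"odinger system, Proc. Amer. Math. Soc. 138 (2010), 1681--1692.

\bibitem{NTV1} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, Anal. PDE 7 (2014), 1807--1838.

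\bibitem{NTV2} B. Noris, H. Tavares, G. Verzini, Normalized solutions for nonlinear Schr\"odinger systems on bounded domains, Nonlinearity 32 (2019), 1044--1072.

\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, Calc. Var. Partial Differential Equations 56 (2017), no.~133.

\bibitem{So} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.

\bibitem{SZ0} L. Song, W. Zou, Two positive normalized solutions and phase separation for coupled Schr\"odinger equations on bounded domain with $L^2$-supercritical and Sobolev critical or subcritical exponent, arXiv:2311.16861.

\bibitem{SZ} L. Song, W. Zou, Exact number of positive solutions and existence of sign-changing solutions with prescribed mass for NLS on bounded domains, arXiv:2603.16730.

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.

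\bibitem{TT} H. Tavares, S. Terracini, Sign-changing solutions of competition-diffusion elliptic systems and optimal partition problems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 279--300.

\bibitem{WC} Q. Wang, X. Chang, Infinitely many sign-changing solutions with arbitrary prescribed mass for the nonlinear Schr\"odinger equation on bounded domains, arXiv:2612.31297.

\end{thebibliography}

\end{document}
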